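\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Xia's Minkowski type inequality]{An elementary proof of Xia's Minkowski type inequality in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xia's weighted Minkowski inequality in hyperbolic space and the hemisphere, including the equality case. Both are read off from the derivatives at one point of a concave function of two real variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact connected domain with smooth boundary $M$ in a space form of dimension $n\ge2$. We write $\nu$ for the outward unit normal of $M$, $g$ and $h$ for its first and second fundamental forms, and $H=\frac1{n-1}\operatorname{tr}h$ for its normalized mean curvature. A convex body is a compact convex subset of $\RR^n$ with interior points, and $|\cdot|$ denotes its volume. Our tool is the following weak form of the Brunn--Minkowski inequality. Its classical proof takes a few lines and is recalled at the end of Section 2.

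\begin{thmA}[Brunn--Minkowski]
If convex bodies $C_0,C_1,C\subset\RR^n$ satisfy $C_0+C_1\subset 2C$, then $|C_0|\,|C_1|\le |C|^2$.
\end{thmA}

For convex $\Omega\subset\RR^n$, Minkowski's second inequality states that
\begin{equation}\label{mink}
{\rm Area}(M)^2\ge n\,{\rm Vol}(\Omega)\int_M H\,dA,
\end{equation}
see \cite[Theorem 7.2.1]{Sch}. Reilly \cite{Re} extended it to manifolds of nonnegative Ricci curvature. Xia \cite{Xia} found a weighted counterpart in the hyperbolic space $\HH^n$ and the open hemisphere $\Sp^n_+$, which is the subject of this note. Fix a point $p$ in one of these spaces, let $r$ be the distance from $p$, and put $V=\cosh r$ in $\HH^n$ and $V=\cos r$ in $\Sp^n_+$. As in \cite{Xia}, whose hypothesis involves $\log V$, it is understood throughout that $V>0$ on $M$. This is automatic in $\HH^n$, and in $\Sp^n_+$ when $p$ is the pole. We write $V_\nu$ for the normal derivative of $V$.

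\begin{theorem}[Xia \cite{Xia}]\label{main}
Suppose that $\Omega\subset\HH^n$ or $\Omega\subset\Sp^n_+$, and that
\begin{equation}\label{static}
h\ge \frac{V_\nu}{V}\,g\quad\text{on }M.
\end{equation}
Then
\begin{equation}\label{ineq}
\Big(\int_M V\,dA\Big)^2\ge n\int_\Omega V\,d\Omega\int_M HV\,dA,
\end{equation}
with equality exactly when $\Omega$ is a geodesic ball, whose center need not be $p$.
\end{theorem}

Condition \eqref{static} is known as static convexity. It covers the two cases singled out in \cite{Xia}. If $M\subset\HH^n$ is horospherically convex, then $h\ge g$, while $V_\nu/V\le\tanh r<1$. If $\Omega\subset\Sp^n_+$ is convex and contains $p$, then $h\ge0$, while $V_\nu\le0$ because $\Omega$ contains the segment from $p$ to each point of $M$.

Two kinds of proof are known. Xia solves a Neumann problem, inserts the solution into the weighted Reilly formula of Qiu--Xia \cite{QX}, and treats equality by an Obata type theorem. Li--Xia \cite{LX1,LX2} carried this method to more general spaces. In $\HH^n$, Bi--Hu \cite{BH} derive the equality case from the same formula by a continuation argument, which handles the points where \eqref{static} is not strict.

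The second kind uses the orthogonal projection of the space form to $\RR^n$, which goes back to Gibbons \cite{Gi}. It turns weighted volume into volume \cite{LXu} and static convexity into convexity \cite{BW,HLWX}. Xu \cite{Xu} projects the normal $\nu$ as well, constructs from it a second convex body, and identifies the weighted curvature integrals with mixed volumes. He obtains Theorem \ref{main} as the first of a whole family of Alexandrov--Fenchel inequalities, with the equality case supplied by Schneider's theorem on smooth bodies \cite[Theorem 7.6.8]{Sch}. Bi--Hu \cite{BH} also give a mixed volume representation in $\HH^n$, and they relate \eqref{ineq} to the Brunn--Minkowski inequality and to variations of the support function, in the spirit of Colesanti \cite{Co}.

We borrow from these works the projection of the position and normal vectors, and from \cite{BH} the idea of the final continuation step. The simplification is that Theorem A alone then suffices, for rigidity as well as for the inequality. We place the projection of $\Omega$ in the interior of a two-parameter family of convex bodies whose volume $v(t,s)$ is log-concave. At the origin, \eqref{ineq} reads $v_{tt}\le0$. If $v_{tt}=0$, concavity forces $v_{st}=v_{stt}=0$, and these two equations say that $M$ is umbilical wherever \eqref{static} is strict. This is a differential version of the classical device of varying the bodies in a case of equality, cf.\ \cite[\S\S7.4, 7.6]{Sch}. No elliptic equation, Reilly formula, mixed volume or approximation is needed, nor the equality case of any other inequality.

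Besides calculus, we use two textbook facts. A compact connected domain in $\RR^n$ whose smooth boundary has nonnegative second fundamental form is convex (see e.g.\ \cite[\S3.1]{Kr}). A closed connected hypersurface of $\HH^n$ or $\Sp^n$ with $h=cg$, $c$ constant, is a geodesic sphere.

\section{Proof of Theorem \ref{main} and Theorem A}

Let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $M$, and set
\[
\lambda=\frac{V_\nu}{V},\qquad c=\frac{\int_M V\,dA}{n\int_\Omega V\,d\Omega},\qquad \mu_i=\kappa_i-c .
\]
The hypothesis is $\kappa_i\ge\lambda$, and \eqref{ineq} is equivalent to $\int_M(H-c)V\,dA\le0$, with the same equality cases. Note that $V>0$ on all of $\Omega$: on the sphere the only local minimum of $V$ is at $-p\notin\Omega$, so the minimum over $\Omega$ is attained on $M$.

\medskip
\noindent\textbf{Step 1. The projection.}
Let $K=-1$ for $\HH^n$ and $K=1$ for $\Sp^n_+$. Give $\RR\times\RR^n$ the product $\langle(a,w),(a',w')\rangle=Kaa'+w\cdot w'$, and realize the space form in the quadric $\langle X,X\rangle=K$ with $p=(1,0)$. In polar coordinates $X=(\cosh r,\sinh r\,\theta)$ or $X=(\cos r,\sin r\,\theta)$. Thus we may write
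\[
X=(V,x),\qquad \nu=(V_\nu,y),
\]
and on $\{V>0\}$ the map $X\mapsto x$ is a diffeomorphism onto an open subset of $\RR^n$, with Jacobian $V$. The image $D$ of $\Omega$ therefore has volume $\int_\Omega V\,d\Omega$.

Define $N:M\to\RR^n$ by $(0,N)=\nu-\lambda X$. On vector valued functions, subscripts $i,j$ denote derivatives along orthonormal principal directions at a point of $M$, so that $\nu_i=\kappa_iX_i$. Pairing $\nu-\lambda X$ with $X_i$ and $\nu$, and its derivative with $X_i$, gives
\begin{equation}\label{N}
x_i\cdot N=0,\qquad y\cdot N=1,\qquad x_i\cdot N_j=(\kappa_i-\lambda)\delta_{ij}.
\end{equation}
Since $y$ points out of $D$, the vector $N$ is an outward normal of $\partial D$. The second fundamental form of $\partial D$ is $|N|^{-1}x_i\cdot N_j\ge0$. Hence $D$ is convex and $M$ is connected. The open set
\[
U=\{h-\lambda g>0\}\subset M
\]
is not empty, since it contains any point where $|x|$ is largest. Finally, the parallelepiped spanned by $x_1,\dots,x_{n-1},y$ has volume $V$, and height $y\cdot N/|N|=1/|N|$ over its base. So the area element of $\partial D$ is $|N|V\,dA$.

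\medskip
\noindent\textbf{Step 2. A concave function.}
We deform $\partial D$ in two directions without changing its normal. The first is $\xi=y-cx$, which satisfies $\xi_i=\mu_ix_i$. For the second, fix $\psi\in C_c^\infty(U)$; the choice $\psi=0$ is enough for the inequality. By \eqref{N}, the vectors $N,N_1,\dots,N_{n-1}$ form a basis at each point of $U$. The equations
\[
\zeta\cdot N=\psi,\qquad \zeta\cdot dN=d\psi
\]
thus define a smooth map $\zeta:M\to\RR^n$ with compact support in $U$, and they imply $d\zeta\cdot N=0$.

For $(t,s)$ in a small disc about the origin, $x+t\xi+s\zeta$ embeds $M$ as the boundary of a compact domain $D(t,s)$, and $N$ is still an outward normal. The second fundamental form is $|N|^{-1}$ times
\[
(x+t\xi+s\zeta)_i\cdot N_j=(1+t\mu_i)(\kappa_i-\lambda)\delta_{ij}+s\,\zeta_i\cdot N_j .
\]
This is nonnegative if the disc is small enough, because $\kappa_i-\lambda$ has a positive lower bound on the support of $\zeta$. So $D(t,s)$ is convex, and it is the intersection of its supporting half-spaces:
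\[
D(t,s)=\{w\in\RR^n:\ w\cdot N\le (x+t\xi+s\zeta)\cdot N\ \text{ at every point of }M\}.
\]
These constraints are affine in $(w,t,s)$. Hence $D(P)+D(Q)\subset 2D\big(\frac{P+Q}2\big)$ for all $P,Q$ in the disc. Put $v(t,s)=|D(t,s)|$. By Theorem A, the smooth function
\[
F=\log v\quad\text{is concave.}
\]

\medskip
\noindent\textbf{Step 3. The inequality.}
The area element of $\partial D(t,0)$ is $J(t)|N|V\,dA$, where
\[
J(t)=\prod_{i=1}^{n-1}(1+t\mu_i),\qquad J'(0)=(n-1)(H-c).
\]
Write $u=x\cdot N$, so that $\xi\cdot N=1-cu$. The divergence theorem for the position vector and the first variation of volume give
\begin{align}
n\,v(t,0)&=\int_M \big(u+t(1-cu)\big)J(t)\,V\,dA,\label{v}\\
v_t(t,0)&=\int_M (1-cu)\,J(t)\,V\,dA,\label{vt}\\
v_s(t,0)&=\int_M \psi\,J(t)\,V\,dA.\label{vs}
\end{align}
At $t=0$, \eqref{v} reads $\int_M uV\,dA=n\int_\Omega V\,d\Omega$. By the choice of $c$, it follows that $v_t(0,0)=\int_M(1-cu)V\,dA=0$. Differentiating \eqref{v} at $t=0$ now yields
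\begin{equation}\label{uH}
\int_M u\,(H-c)V\,dA=0.
\end{equation}
Differentiating \eqref{vt} and using \eqref{uH}, we find
\begin{equation}\label{vtt}
(n-1)\int_M(H-c)V\,dA=v_{tt}(0,0)=v(0,0)\,F_{tt}(0,0)\le0 .
\end{equation}
This proves \eqref{ineq}.

\medskip
\noindent\textbf{Step 4. The equality case.}
If $\Omega$ is a geodesic ball, then $H$ is constant. Since $\int_M uV\,dA>0$, \eqref{uH} gives $H=c$, and equality holds.

Conversely, suppose that equality holds, so that $F_{tt}(0,0)=0$ by \eqref{vtt}. The Hessian of $F$ is negative semidefinite, hence $F_{ts}(0,0)=0$. The function $F_{tt}\le0$ has an interior maximum at the origin, hence $F_{tts}(0,0)=0$. Thus $F_s(t,0)$ and $v(t,0)$ are both constant up to $O(t^3)$, and so is their product $v_s(t,0)$. The coefficients of $t$ and $t^2$ in \eqref{vs} therefore vanish:
\[
\int_M\psi\sum_i\mu_i\;V\,dA=0,\qquad \int_M\psi\sum_{i<j}\mu_i\mu_j\;V\,dA=0 .
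\]
As $\psi\in C_c^\infty(U)$ was arbitrary,
\[
\sum_i\mu_i^2=\Big(\sum_i\mu_i\Big)^2-2\sum_{i<j}\mu_i\mu_j=0\quad\text{on }U,
\]
that is, $h=cg$ on $U$.

Let $U_0$ be a component of $U$. The vector $\nu-cX$ is constant on $U_0$, and so is its first coordinate $V(\lambda-c)$. Hence $V(h-\lambda g)=\delta g$ on $U_0$ for a constant $\delta>0$. By continuity this identity holds on the closure of $U_0$, which consequently lies in $U$. So $U_0$ is both open and closed, and $U_0=M$. Thus $h=cg$ on $M$, and $\Omega$ is a geodesic ball. \qed

\medskip
\noindent\textit{Proof of Theorem A.}
We follow the slicing argument of Kneser and S\"uss, see \cite[\S7.1]{Sch}. Use induction on $n$, starting from $n=0$, where all volumes equal $1$. Let $f_0(z),f_1(z),f(z)$ be the $(n-1)$-volumes of the horizontal sections of $C_0,C_1,C$ at height $z$. For $0<\tau<1$ and $k=0,1$, define $z_k(\tau)$ by
\[
\int_{-\infty}^{z_k(\tau)}f_k(z)\,dz=\tau|C_k| .
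\]
Since $f_k$ is positive and continuous in the interior of its support, $z_k$ is $C^1$ and $f_k(z_k)z_k'=|C_k|$. The sections of $C_0,C_1,C$ at the respective heights $z_0$, $z_1$, $\frac{z_0+z_1}2$ satisfy the hypothesis of the theorem in $\RR^{n-1}$. Hence
\[
|C|\ge\int_0^1 f\Big(\frac{z_0+z_1}2\Big)\frac{z_0'+z_1'}2\,d\tau
\ge\int_0^1\sqrt{f_0(z_0)f_1(z_1)}\,\sqrt{z_0'z_1'}\,d\tau=\sqrt{|C_0|\,|C_1|},
\]
as claimed. \qed

\begin{remark}
The argument also proves \eqref{mink} for smooth convex domains in $\RR^n$, with equality only for balls: take $V=1$, $\lambda=0$, $x$ the position vector and $y=N=\nu$. The bodies $D(t,0)$ are then the inner and outer parallel bodies of $\Omega$, rescaled to keep the volume fixed to first order. Smoothness of $M$ is what allows $t$ and $s$ to take both signs, and Step 4 depends on this. For nonsmooth convex bodies and $n\ge3$, Minkowski's inequality has further equality cases, such as the cap bodies of a ball, see \cite[\S7.6]{Sch}.
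\end{remark}

\end{document}
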